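\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\def\Mod{\mathrm{Mod}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{\textbf{A short proof of Tsai's estimate for least pseudo-Anosov dilatations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsai showed that in fixed genus $g\geq 2$, the least logarithmic dilatation of a pseudo-Anosov map with $n$ marked points has order $\frac{\log n}{n}$. We give a short proof of both bounds that uses no train tracks, Markov partitions or Perron--Frobenius theory.
\end{abstract}

\section{Introduction}

Write $S_{g,n}$ for a closed oriented surface $S$ of genus $g$ together with a set $P$ of $n$ marked points. Its {\bf mapping class group} $\Mod(S_{g,n})$ consists of the orientation preserving homeomorphisms of $(S,P)$, up to isotopy relative to $P$. A pseudo-Anosov class $f$ has a {\bf dilatation} $\lambda(f)>1$. For $g\geq2$ such classes exist for every $n$, and their dilatations have a minimum \cite{FM,Iv}. Put
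\[
l_{g,n}=\min\{\log\lambda(f)\mid f\in\Mod(S_{g,n})\text{ is pseudo-Anosov}\}.
\]
The purpose of this paper is to reprove the main theorem of \cite{Ts}.

\begin{theorem}[Tsai]\label{main}
Each $g\geq2$ admits a constant $c_g\geq1$ for which
\[
\frac{\log n}{c_g\,n}<l_{g,n}<\frac{c_g\log n}{n}\qquad\text{whenever } n\geq3.
\]
\end{theorem}

For comparison, Penner \cite{Pe} showed that $l_{g,n}\geq\frac{\log 2}{12g-12+4n}$, and the order $\frac1n$ is the right one in genus zero \cite{HK}.

Tsai's lower bound starts from a trichotomy for the class obtained by forgetting the marked points. It then uses either Penner's bound, or a negative Lefschetz number together with a small Markov partition supplied by the work of Bestvina and Handel. Yazdi \cite{Ya} removed the trichotomy by showing that a bounded power always has negative Lefschetz number, but kept the Markov partition. We follow these authors up to the Lefschetz number: Lemma \ref{prong} combines Tsai's index computation with a pigeonhole argument from \cite{Ya}. We then replace the Markov partition by two observations about the first return of unstable leaves to one segment. That this return map is self-similar goes back to Veech \cite{Ve}, and Boissy and Lanneau \cite{BL} used this to bound dilatations in hyperelliptic components.

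Tsai's upper bound lifts braids of Hironaka and Kin \cite{HK} to branched covers, estimates the root of a polynomial, and modifies a train track to reach the missing values of $n$. Li \cite{Li} builds on these examples, and Kin and Takasawa \cite{KT} obtain others from a fibered face of the magic manifold. We instead string $n$ points along any primitive filling curve and advance each point by one place. This works for all $g$ and all large $n$ at once, and the dilatation is bounded by the distortion of an explicit diffeomorphism. As in Penner's examples, the map is a rotation followed by a map of small support. It is pseudo-Anosov by Lemma \ref{criterion}, a variant of Kra's theorem \cite{Kr}. We prove that lemma directly but do not claim it as new, since the Nielsen--Thurston types of surface braids are described in \cite{IIY,IM}.

Our aim is simplicity, and we do not improve the dependence of $c_g$ on $g$. Better constants can be found in \cite{KT,Ya}.

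\subsection{Outline of the paper}
Section \ref{pre} lists the classical facts we use. Section \ref{lower} proves the lower bound. Section \ref{upper} constructs the examples and completes the proof of Theorem \ref{main}. Throughout, $g\geq2$.

\section{Preliminaries}\label{pre}

\subsection{Surface homeomorphisms}
General references are \cite{FLP,FM}. By the Nielsen--Thurston classification, a class that is not pseudo-Anosov has a representative which either has finite order or preserves a {\bf reducing system}. This is a nonempty finite union of disjoint simple closed curves in $S\setminus P$, none of which bounds a disk with fewer than two marked points.

A pseudo-Anosov homeomorphism $f$ preserves two transverse measured foliations, which are horizontal and vertical for a singular flat metric. It divides lengths along {\bf stable} leaves by $\lambda(f)$ and multiplies lengths along {\bf unstable} leaves by $\lambda(f)$. Each foliation has $q(x)\geq1$ {\bf prongs} at a point $x$. The point is {\bf singular} if $q(x)\neq2$, and $q(x)=1$ occurs only at marked points. Every half-leaf either ends at a singular point or is dense, and the Euler--Poincar\'e formula states that
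\begin{equation}\label{EP}
\sum_{x\in S}\,(q(x)-2)=4g-4.
\end{equation}

\subsection{Quasiconformal distortion}
Fix a conformal structure on $S$. For an orientation preserving diffeomorphism $f$, let $K(f)$ be the maximum over $S$ of the ratio of the larger to the smaller singular value of $Df$. Then $K(f_1f_2)\leq K(f_1)K(f_2)$. A pseudo-Anosov class has translation length $\log\lambda$ on Teichm\"uller space \cite{Be}. Equivalently, for every conformal structure and every diffeomorphism $f$ of $(S,P)$ in a pseudo-Anosov class of dilatation $\lambda$,
\begin{equation}\label{bers}
\lambda^2\leq K(f).
\end{equation}

\subsection{Lefschetz numbers}
An orientation preserving homeomorphism $f$ of the closed surface $S$ has {\bf Lefschetz number} $L(f)=2-\tr f_*$, where $f_*$ is its action on $H_1(S;\mathbb R)$. If all fixed points are isolated, then $L(f)$ is the sum of their indices. In a chart centered at a fixed point, the index is the winding number of $f(z)-z$ along a small circle about $0$.

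\section{The lower bound}\label{lower}

\begin{lemma}[after Tsai and Yazdi]\label{prong}
If $f$ is a pseudo-Anosov homeomorphism of $S_{g,n}$, then some power $f^k$ with $1\leq k\leq6^{2g}$ fixes a point and a stable prong at that point.
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_{2g}$ be the eigenvalues of $f_*$. Their product has modulus $1$. Divide the circle into six equal half-open arcs. Among the exponents $j=0,\dots,6^{2g}$ there are two that put $\arg\mu_i^j$ in the same arc for each $i$. Their difference $k$ satisfies $|\arg\mu_i^k|<\pi/3$ for all $i$. By the inequality of arithmetic and geometric means,
\[
\tr f_*^k>\tfrac12\sum_i|\mu_i|^k\geq g\geq2 .
\]
So $F=f^k$ has $L(F)<0$.

Suppose $F$ fixes a point but none of its stable prongs. Take a chart in which these prongs are straight rays from $0$. Then $F$ shifts the half-open sectors between them cyclically and nontrivially, so for small $z\neq0$ the points $z$ and $F(z)$ are never on a common ray. Hence the fixed point is isolated, and $tF(z)-z$, $0\leq t\leq1$, is a nonvanishing homotopy from $-z$ to $F(z)-z$. The index is therefore $1$. If every fixed point were of this kind, we would have $L(F)\geq0$.
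\end{proof}

\begin{proposition}\label{return}
Let $F$ be a pseudo-Anosov homeomorphism of $S_{g,n}$ with dilatation $\lambda$ that fixes a stable prong at a point $p$. Put $N=12g+4n-10$. Then
\[
\lambda^{-N}\leq6\,(1-\lambda^{-1}).
\]
\end{proposition}

\begin{proof}
Let $Z$ consist of $p$ and the singular points, and let $n_1\leq n$ be the number of one-pronged points. Since $q\leq3(q-2)$ for $q\geq3$, formula \eqref{EP} bounds the total number of unstable prongs at points of $Z$ by $3(4g-4+n_1)+n_1+2\leq N$.

The stable half-leaf along the fixed prong is contracted onto itself, so it is an infinite ray. Identify it with $[0,\infty)$ by arc length, so that $F(x)=x/\lambda$, and let $I=[0,1]$. Since $F$ preserves orientation, it preserves the left side of the ray.

For $x\in(0,1)$, let $\sigma(x)$ be the unstable segment that leaves $x$ on the left side and stops when it first meets $I\cup Z$. It exists because infinite half-leaves are dense. Let $D$ be the set of $x$ for which $\sigma(x)$ ends in $Z$, and let $E$ be the set of $x$ for which it ends at the endpoint $1$ of $I$. The point $x$ is determined by the prong along which $\sigma(x)$ arrives, so $|D|\leq N$ and $|E|\leq2$.

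\begin{claim}
The interval $(0,\lambda^{-N})$ contains no point of $D$.
\end{claim}

Suppose $x\in D$ and $\lambda x<1$. The segment $F^{-1}(\sigma(x))$ runs from $\lambda x$ to $Z$, and its interior misses $F^{-1}(I\cup Z)\supset I\cup Z$. It therefore equals $\sigma(\lambda x)$, and $\lambda x\in D$. So a point $x\in D$ below $\lambda^{-N}$ would give $N+1$ points $x,\lambda x,\dots,\lambda^Nx$ of $D$, which is too many.

\begin{claim}
If $J=(a,b)\subset I$ misses $D\cup E$, then $b-a\leq2(1-\lambda^{-1})$.
\end{claim}

For $x\in J$ the segment $\sigma(x)$ ends at an interior point $T(x)$ of $I$, and nearby segments are parallel to it across a Euclidean rectangle. As $J$ is connected, these segments all have the same length $\tau$, and $T\colon J\to I$ is an isometric embedding.

Applying $F$, we see that the leaves leaving $F(J)$ on the left first meet $F(I)=[0,\lambda^{-1}]$ after length $\lambda\tau>\tau$. Hence $T$ maps $J\cap F(J)=(a,b/\lambda)$ into $I\setminus F(I)$. This gives $b/\lambda-a\leq1-\lambda^{-1}$. Adding $b-b/\lambda\leq1-\lambda^{-1}$ proves the claim.

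\medskip
Removing $E$ from $(0,\lambda^{-N})$ leaves at most three intervals. By Claim 1, Claim 2 applies to each of them, and the proposition follows.
\end{proof}

\begin{theorem}\label{lowerthm}
For $n\geq3$, every pseudo-Anosov $f\in\Mod(S_{g,n})$ satisfies
\[
\log\lambda(f)>\frac{1}{24g\,6^{2g}}\cdot\frac{\log n}{n}.
\]
\end{theorem}

\begin{proof}
Take $k$ from Lemma \ref{prong}, and put $\lambda=\lambda(f)^k$ and $u=N\log\lambda$. Since $1-\lambda^{-1}\leq\log\lambda$, Proposition \ref{return} gives $N\leq6ue^u<e^{4u}$. Thus
\[
\log\lambda(f)=\frac{u}{kN}>\frac{\log N}{4kN}.
\]
Now use $k\leq6^{2g}$ and $n\leq N\leq6gn$.
\end{proof}

\section{Examples giving the upper bound}\label{upper}

\subsection{A pseudo-Anosov criterion}

A loop $\gamma$ in the closed surface $S$ is {\bf primitive} if it is not a proper power in $\pi_1(S)$. It is {\bf filling} if no positive power of it can be homotoped off a noncontractible simple closed curve. Loops with both properties exist: in a hyperbolic metric, take a closed geodesic that cuts $S$ into disks, and traverse it once (see \cite{Kr,FM}).

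Suppose an isotopy of $S$ runs from the identity to a homeomorphism $f$ that permutes $P$ in a single $n$-cycle. When the isotopy is repeated $n$ times, a marked point $p$ traces a loop, which we call the {\bf trajectory} of $f$.

\begin{lemma}\label{criterion}
If the trajectory $\gamma$ is primitive and filling, then $f\in\Mod(S_{g,n})$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Lift the isotopy to the universal cover $\mathbb H^2$, starting from the identity. The resulting lift $\tilde f$ commutes with the deck group, so it moves points a bounded distance and fixes the circle at infinity pointwise. Regarding $\gamma$ as a deck transformation, we have $\tilde f^n(\tilde p)=\gamma\tilde p$ for a lift $\tilde p$ of $p$. None of this is changed by an isotopy relative to $P$. So if the lemma fails, we may assume that $f$ has finite order or preserves a reducing system. One of two cases then occurs.

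\emph{Case 1: some power $f^{kn}$, $k\geq1$, preserves a simple closed curve $c\subset S\setminus P$ that is noncontractible in $S$.} We argue as in the proof of Kra's theorem in \cite{FM}. Distinct lifts of $c$ have distinct endpoints at infinity, so $\tilde f^{kn}$ preserves each lift and each of its two sides. Hence no lift separates $\tilde p$ from $\gamma^k\tilde p$, and some path joining these points misses all the lifts. It projects to a loop that represents $\gamma^k$ and misses $c$. So $\gamma$ is not filling.

\emph{Case 2: $f$ preserves a reducing system whose curves all bound disks in $S$.} The outermost of these disks are disjoint and are permuted by $f$. Since $f$ is transitive on $P$, they cover $P$, form a single cycle of some length $j$, and each contain the same number $e\geq2$ of marked points. Thus $n=je$. Let $\tilde\Delta$ be the lifted disk containing $\tilde p$. Then $\tilde f^j(\tilde\Delta)=\delta\tilde\Delta$ for some deck transformation $\delta$, and so
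\[
\gamma\tilde p\in\tilde f^n(\tilde\Delta)=\delta^e\tilde\Delta.
\]
Distinct translates of $\tilde\Delta$ are disjoint, so $\gamma=\delta^e$ is not primitive.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{upperthm}
There are constants $\kappa_g$ and $n_g$ such that $l_{g,n}\leq\kappa_g\frac{\log n}{n}$ for all $n\geq n_g$.
\end{theorem}

\begin{proof}
\emph{Choices independent of $n$.}
Fix a primitive filling loop $\gamma$, smoothly immersed with $d\geq1$ transverse double points and no other self-intersections. Surround the double points by disjoint squares with oriented coordinates $(x,y)\in[-1,1]^2$. We may arrange that $\gamma$ meets each square in two strands, which run from $(-1,\pm\frac12)$ to $(1,\mp\frac12)$ and are horizontal near their ends.

Replace these strands by the horizontal segments $y=\pm\frac12$, as in Seifert's smoothing of a knot diagram. The result is a disjoint union $C$ of smooth oriented simple closed curves. The $2d$ points $(0,\pm\frac12)$, which we call {\bf junctions}, cut $C$ into $2d$ arcs. If we follow $C$, and on reaching a junction always cross over to the other junction of that square, then we run through every arc once and retrace $\gamma$ up to homotopy.

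Choose a smooth vector field $V$ on $S$ that equals $\partial/\partial x$ on the squares, is positively tangent to $C$, and traverses each arc in time $3$ (two units inside the squares and one outside). Choose a smooth function $\psi\geq0$ that vanishes on the squares and on all arcs but one, and has time integral $1$ along that arc. For $s\geq0$, the field
\[
V_s=V/(1+s\psi)
\]
traverses that arc in time $3+s$ and the others in time $3$.

Finally, fix a conformal structure on $S$ in which $x+iy$ is a conformal coordinate on each square. Fix also a smooth half twist $\eta$ of the plane that is supported in $(-\frac12,\frac12)\times(-1,1)$ and exchanges the points $(0,\pm\frac12)$.

\medskip
\emph{The map.}
Given $n\geq6d$, write $n=6dm+r$ with $m\geq1$ and $0\leq r<6d$, and put $s=r/m$. Let $\rho$ be the time $\frac1m$ map of the flow of $V_s$. Each arc takes $3m$ steps of $\rho$, except for one, which takes $3m+r$ steps. So the $\rho$-orbits of the junctions form a set $P\subset C$ of exactly $n$ points.

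Let $A(x,y)=(mx,y)$, and let $h$ equal $A^{-1}\eta A$ on each square and the identity elsewhere. Then $h$ is supported in the union $R$ of the thin rectangles $|x|<\frac1{2m}$, $|y|<1$. The only points of $P$ in $R$ are the junctions, and $h$ exchanges the two in each square. Define
\[
f=h\rho .
\]
Flowing along $V_s$ and then performing the half twists inside $R$ gives an isotopy from the identity to $f$. It moves each marked point to the next one along $C$, and then across the square if that one is a junction. So $f$ permutes $P$ in a single cycle with trajectory $\gamma$. By Lemma \ref{criterion}, its class is pseudo-Anosov.

\medskip
\emph{The dilatation.}
We have
\[
f^m=h_0h_1\cdots h_{m-1}\,\rho^m,\qquad\text{where } h_j=\rho^jh\rho^{-j}.
\]
For $0\leq j<m$, the map $\rho^j$ acts on $R$ as the translation by $(j/m,0)$ within each square. So the $h_j$ are translated copies of $h$ with pairwise disjoint supports, and
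\[
K(h_0h_1\cdots h_{m-1})=K(h)\leq K(A)^2K(\eta)=m^2K(\eta).
\]
Also, $\rho^m$ is the time one map of $V_s$, and $s$ lies in the compact interval $[0,6d]$. Hence $K(\rho^m)$ is bounded independently of $n$. Applying \eqref{bers} to $f^m$ gives
\[
\lambda(f)^{2m}\leq K(f^m)\leq Bm^2,
\]
where $B\geq1$ does not depend on $n$. Since $\frac n{12d}\leq m\leq n$, we conclude that
\[
\log\lambda(f)\leq\frac{\log m+\frac12\log B}{m}\leq12d\,(1+\log B)\,\frac{\log n}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c_g$ larger than $24g\,6^{2g}$, larger than $\kappa_g$, and larger than the finitely many numbers $n\,l_{g,n}/\log n$ with $3\leq n<n_g$. Theorems \ref{lowerthm} and \ref{upperthm} then give the two inequalities.
\end{proof}

\end{document}
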